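\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\Dp}{D_{perf}}
\newcommand{\Lot}{\otimes^{\mathbb{L}}}
\newcommand{\fin}{\hfill $\Box$\par\medskip}

\begin{document}

\title{\textbf{Countability of derived equivalence classes\\ of schemes of finite type}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
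Let $X$ be a scheme of finite type over a noetherian ring $k$. We prove that the $k$-schemes of finite type derived equivalent to $X$ fall into countably many isomorphism classes. No scheme is assumed to be smooth, proper, flat or separated. The same holds for the schemes whose perfect complexes form a left or right admissible subcategory of those of $X$. Over an algebraically closed field it also holds for the proper schemes whose perfect complexes merely embed fully faithfully. Admissibility and properness cannot both be dropped: we construct a smooth quasi-projective fourfold whose derived category contains those of uncountably many smooth threefolds.
\end{abstract}

\tableofcontents

\section*{Introduction}

Two non-isomorphic varieties can have equivalent derived categories, although by \cite{BO} this does not happen for smooth projective varieties with ample or anti-ample canonical bundle. Kawamata conjectured in \cite{Ka} that a derived equivalence class of smooth projective complex varieties contains only finitely many isomorphism classes. Anel and To\"en proved in \cite{AT} that it contains at most countably many (see also \cite{Ros}), and Lesieutre showed in \cite{Le} that it can contain infinitely many. Countability is thus the correct bound, and what remains is to find the range in which it holds. It has been extended to smooth proper schemes over an algebraically closed field in \cite[Tag 0G11]{St}, and to smooth proper schemes over a noetherian base by Kurama \cite{Ku}.

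These proofs put the varieties and the Fourier--Mukai kernels into families, and show that a kernel close to the diagonal is a line bundle on a graph. Properness is essential to that step. In this work we use a different method, which requires only that the schemes be of finite type.

\begin{thm}{(Cor.~\ref{c2})}\label{A}
Let $X$ be a scheme of finite type over a noetherian ring $k$. Up to isomorphism, there are only countably many $k$-schemes $Y$ of finite type for which there is a $k$-linear exact equivalence $\Dp(Y)\simeq \Dp(X)$. The same is true with $D^b_{coh}$ or $D_{qc}$ in place of $\Dp$.
\end{thm}

There is also a version over a noetherian base scheme (Cor.~\ref{c3}). In fact neither the equivalence nor the scheme $X$ is needed. We say that a dg-category is \emph{of countable type} if it is the category of perfect modules over a dg-algebra with countably generated cohomology. The perfect complexes on $X$ are an example.

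\begin{thm}{(Cor.~\ref{c1}, Cor.~\ref{c4})}\label{B}
Let $T$ be a dg-category of countable type over a noetherian ring $k$. Consider the $k$-schemes $Y$ of finite type which admit a fully faithful $k$-linear exact functor $\Dp(Y)\to [T]$.
\begin{enumerate}
\item Those for which the functor can be chosen to have a left or a right adjoint fall into countably many isomorphism classes.
\item If $k$ is an algebraically closed field, those which are proper fall into countably many isomorphism classes.
\end{enumerate}
\end{thm}

Each part comes from a more precise statement. The first follows from a finiteness theorem for bounded sets of embeddings (Thm.~\ref{t1}). For the second we show that $Y$ is defined over every algebraically closed field over which $T$ is defined (Thm.~\ref{t2}). For instance, a proper complex scheme whose perfect complexes embed in those of a variety defined over $\overline{\mathbb{Q}}$ is itself defined over $\overline{\mathbb{Q}}$.

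One would like a single theorem, covering all $Y$ and all fully faithful functors. That statement is false, even for smooth complex varieties.

\begin{thm}{(Thm.~\ref{t3})}\label{C}
There is a smooth quasi-projective complex fourfold $X$ such that $D^b_{coh}(Y)$ embeds fully faithfully in $D^b_{coh}(X)$ for uncountably many pairwise non-isomorphic smooth quasi-projective threefolds $Y$.
\end{thm}

Let us describe the method, in the case of an equivalence $\Perf(Y)\simeq T$. A point of $Y$ with values in a field $K$ gives a functor $T\to\Perf(K)$, and these functors determine $Y$ (\S3). They can be recognised by their values on finitely many objects. If $U_1,\dots,U_n$ is an affine cover and $Q_j$ generates the complexes supported on $Y\setminus U_j$, then a functor is a point exactly when it sends $\OO_Y$ to a line and kills one of the $Q_j$ (\S2). We therefore put only the objects $\OO_Y,Q_1,\dots,Q_n$ into families, and never the scheme or the equivalence. Being a point is then an open condition (\S4). On the other hand, the points of one scheme are mutually orthogonal and span the category. This prevents the set of points from moving in an irreducible family, and an ultraproduct argument makes the conclusion uniform over $\Spec k$ (\S5).

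Several of the ingredients come from earlier work. Functors $T\to\Perf(K)$ are the points of the moduli stack of To\"en and Vaqui\'e \cite{TV}, up to passing to the opposite category. The use of orthogonality and spanning of skyscrapers goes back to \cite{BO}. The recovery of the structure sheaf from Verdier quotients is due to Balmer \cite{Ba}, and the picture of all partners as open subsets of one space is developed by Ito and Matsui \cite{It,IM}. Openness and rigidity statements for admissible subcategories of proper categories were proved by Kawatani and Okawa \cite{KO} and by Pirozhkov \cite{Pi}.

\bigskip

\textbf{Conventions and notation:} Countable means finite or countably infinite. The ring $k$ is commutative and noetherian, and a \emph{$k$-field} is a $k$-algebra which is a field. It \emph{lies over} the kernel $s\in\Spec k$ of its structure map. Categories, functors and isomorphisms of schemes are taken over $k$. Morphisms of dg-categories are taken after inverting quasi-equivalences (see \cite{Ke}), and $[T]$ is the homotopy category of $T$. We write $\Perf(A)$ for the dg-category of perfect right $A$-modules, $\Perf(Y)$ for that of perfect complexes, and $\Dp(Y)=[\Perf(Y)]$. The thick subcategory generated by $G$ is $\langle G\rangle$. Pull-backs and push-forwards are derived.

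\section{Dg-categories of countable type}

We begin with the known results that will be used. Let $Y$ be a noetherian scheme and $Z\subset Y$ a closed subset. A subscript $Z$ denotes complexes supported on $Z$.

\begin{itemize}
\item[(F1)] The category $D_{qc,Z}(Y)$ is generated by one perfect complex with support $Z$, which we call a \emph{generator for $Z$} \cite[Thm.~6.8]{Rou}. It generates $D_{perf,Z}(Y)$ as a thick subcategory, and its pull-back along an affine morphism is a generator for the preimage of $Z$. The subcategories $D_{perf,Z}(Y)$ and $D_{perf,Z'}(Y)$ together generate $D_{perf,Z\cup Z'}(Y)$ \cite[Thm.~3.15]{Th}.

\item[(F2)] Restriction identifies $\Dp(Y\setminus Z)$ with the idempotent completion of the Verdier quotient $\Dp(Y)/D_{perf,Z}(Y)$ \cite{TT,N1}.

\item[(F3)] A non-zero object $N\in D_{qc}(Y)$ has a non-zero derived fibre at some point of $Y$ \cite[\S2]{N2}. If $G$ is a generator for $Y$ and $\Hom(G,N[i])=0$ for $i\gg0$, then $N$ is bounded above \cite[Derived Categories of Schemes, ``Detecting Boundedness'']{St}.

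\item[(F4)] Let $Q$ be a perfect module over a dg-algebra $A$, and $\mathrm{Loc}(Q)\subset D(A)$ the localising subcategory it generates. The perfect objects of $\mathrm{Loc}(Q)$ form $\langle Q\rangle$, and $[\Perf(A)]/\langle Q\rangle\to D(A)/\mathrm{Loc}(Q)$ is fully faithful \cite[\S2]{N1}.

\item[(F5)] If $Y$ is a $k$-scheme, any two $k$-linear dg-enhancements of $\Dp(Y)$ are quasi-equivalent \cite[Thm.~B]{CNS}. Consequently, given a fully faithful exact functor $\Dp(Y)\to[\Perf(A)]$, there is a fully faithful morphism of dg-categories $\Perf(Y)\to \Perf(A)$ with the same essential image.
\end{itemize}

\begin{df}
A dg-category $T$ is \emph{of countable type} if $T\simeq\Perf(A)$ for a dg-algebra $A$ such that the $k$-module $H^*(A)$ is countably generated.
\end{df}

Since $k$ is noetherian, countably generated modules are stable under submodules, quotients and extensions. This has two consequences.

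First, $\Perf(X)$ is of countable type when $X$ is of finite type over $k$. Indeed, one can take $A=\RHom(G,G)$ for a generator $G$, and Mayer--Vietoris reduces the countability of $H^*(A)$ to the affine case.

Second, we may assume that $A$ is cofibrant and \emph{has a countable homogeneous basis over $k$}. To see this, start with the free algebra on countably many cocycles generating the cohomology, and repeatedly adjoin generators to kill the kernel in cohomology. Each step needs only countably many generators. From now until the end of \S5 we fix such an $A$ and put $T=\Perf(A)$.

\section{Geometric components and their points}

For a $k$-field $K$, let $D_K(T)$ be the derived category of left dg-modules over $T\Lot_kK$. We regard its objects as functors from $T$ to complexes of $K$-vector spaces. Concretely, an object is a left dg-module $F$ over $A\otimes_kK$, with values $F(G)=G\Lot_AF$. We call $F$ \emph{finite} if $H^*(F)$ has finite total dimension over $K$. All the $H^*F(G)$ then have finite total dimension. For an extension $L/K$ we put $F_L=F\otimes_KL$.

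We need the following form of the universal property of dg-quotients \cite[\S1.6 and \S4]{Dr}.

\begin{itemize}
\item[(F6)] Suppose that $q:T\to T'$ identifies $[T']$ with the idempotent completion of $[T]/\langle Q\rangle$. Then $F\mapsto Fq$ is an equivalence from $D_K(T')$ to the full subcategory of $D_K(T)$ formed by the functors which kill $Q$.
\end{itemize}

\begin{df}
A \emph{geometric component} of $T$, or simply a \emph{component}, is a pair $\sigma=(Y,\iota)$, where $Y$ is a $k$-scheme of finite type and $\iota:\Perf(Y)\to T$ is a fully faithful morphism which has a left adjoint on homotopy categories.
\end{df}

The dg-quotient of $T$ by the left orthogonal of the image of $\iota$ is $\Perf(Y)$. This gives a morphism $\pi:T\to\Perf(Y)$ which lifts the adjoint and satisfies $\pi\iota\simeq \mathrm{id}$. Its kernel is generated by the cone $C$ of $A\to\iota\pi(A)$.

\begin{df}
A \emph{point} of $\sigma$ over $K$ is an object of $D_K(T)$ isomorphic to $y^*\pi[m]$ for some $y\in Y(K)$ and $m\in\mathbb{Z}$. Two components \emph{agree at} $s\in\Spec k$ if they have the same points over every $k$-field lying over $s$. They are \emph{equivalent} if they agree at every $s$.
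\end{df}

Points are finite. To recognise them, choose an affine open cover $U_1,\dots,U_n$ of $Y$ and generators $Q'_j$ for $Y\setminus U_j$, and put
$$P=\iota(\OO_Y),\qquad Q_j=\iota(Q'_j)\oplus C.$$
We write $P^\sigma$ and $\pi_\sigma$ when the component has to be specified.

\begin{prop}\label{p1}
An object $F\in D_K(T)$ is a point of $\sigma$ if and only if $H^*F(P)$ has total dimension one and $F(Q_j)=0$ for some $j$. In particular, $F$ is a point of $\sigma$ if and only if $F_L$ is.
\end{prop}

\textit{Proof:} The conditions hold for $y^*\pi[m]$ when $y\in U_j(K)$. Conversely, suppose that they hold. Applying (F6) to $\pi$, and then to the restriction to $U_j$, we see that $F$ comes from an object of $D_K(\Perf(U_j))$. This is a dg-module over $\OO(U_j)\Lot_kK$ whose underlying complex is $F(P)$. That dg-algebra lives in degrees $\leq0$. A module with cohomology in a single degree is therefore, by truncation, a shift of an ordinary module over $\OO(U_j)\otimes_kK$. Ours has dimension one over $K$, so it is given by a $K$-point of $U_j$. \fin

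\begin{prop}\label{p2}
Let $\sigma$ be a component.
\begin{enumerate}
\item If $F$ and $F'$ are points of $\sigma$ over $K$ and $\Hom(F,F')\neq0$, then $F'$ is a shift of $F$.
\item If $F\in D_K(T)$ is finite and $F(P)\neq0$, there are an extension $L/K$, a point $F'$ of $\sigma$ over $L$, and a non-zero morphism $F_L\to F'$.
\end{enumerate}
\end{prop}

\textit{Proof:} Let $Y_K$ be the derived fibre product of $Y$ and $\Spec K$ over $k$. The projection $u:Y_K\to Y$ is affine, so the pull-backs of perfect complexes generate $D_{qc}(Y_K)$. By the projection formula we get an equivalence
$$D_{qc}(Y_K)\simeq D_K(\Perf(Y)),\qquad N\longmapsto \big(G\mapsto R\Gamma(Y_K,u^*G\otimes N)\big).$$
It sends $y_*K$ to $y^*$.

Distinct elements $y,y'\in Y(K)$ give distinct closed points of $Y_K$. Hence
$$\Hom(y_*K,y'_*K[m])=\Hom(y'^*y_*K,K[m])=0$$
for all $m$. Together with (F6) this proves (1).

For (2), let $N\in D_{qc}(Y_K)$ correspond to $F\iota$. It is non-zero since $F(P)\neq0$. Since $F$ is finite, (F3) applied to $u_*N$ shows that $N$ is bounded above. The pull-back of $N$ to the classical scheme underlying $Y_K$ has the same top cohomology sheaf as $N$, so it is non-zero. That scheme is noetherian, so by (F3) the fibre of $N$ at some point is non-zero. Let $L$ be the residue field of this point and $y\in Y(L)$ the resulting element. By adjunction we get a non-zero morphism $N_L\to y_*L[m]$ for some $m$, that is, a non-zero morphism $F_L\iota\to y^*[m]$.

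Restriction along $\iota$ has a right adjoint. It sends $F''\in D_L(\Perf(Y))$ to
$$G\longmapsto \RHom\big(T(G,\iota(-))\Lot_kL,\;F''\big).$$
This functor kills $C$ and restricts to $F''$ along $\iota$, so by (F6) it is $F''\pi$. We therefore obtain a non-zero morphism $F_L\to y^*\pi[m]$. \fin

\section{Reconstruction from points}

The following is a variant of Balmer's reconstruction \cite{Ba}.

\begin{prop}\label{p3}
Let $\Theta:\Dp(Y)\to\Dp(Y')$ be an exact equivalence, with $Y$ and $Y'$ noetherian $k$-schemes. Suppose that for each field-valued point $y$ of $Y$ there is a field-valued point $y'$ of $Y'$ such that
$$\dim H^*(y^*G)=\dim H^*(y'^*\Theta G)\qquad\text{for all } G,$$
and that for each $y'$ there is such a $y$. Then $\Theta$ induces an isomorphism $Y\simeq Y'$.
\end{prop}

\textit{Proof:} Every closed subset is the support of a perfect complex. So a point of a noetherian scheme is determined by the perfect complexes which vanish there. The hypothesis thus defines a bijection $f:Y\to Y'$ with $\Supp\Theta G=f(\Supp G)$, and $f$ is a homeomorphism. All fibres of $M=\Theta(\OO_Y)$ have dimension one, so $M$ is locally a shift of a line bundle.

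Let $U\subset Y$ be open. The functor $\Theta$ induces an equivalence between the quotients by the complexes supported outside $U$ and outside $f(U)$. By (F2) we get isomorphisms of $k$-algebras
$$\OO_Y(U)=\End(\OO_U)\simeq\End(M|_{f(U)})=\OO_{Y'}(f(U)).$$
They are compatible with restriction, so $f$ is an isomorphism of $k$-schemes. \fin

\begin{cor}\label{c0}
If $\sigma=(Y,\iota)$ and $\tau=(Y',\iota')$ are equivalent components, then $\iota$ and $\iota'$ have the same essential image, and $Y\simeq Y'$.
\end{cor}

\textit{Proof:} The kernel of $\pi_\sigma$ consists of the objects killed by all points of $\sigma$, so it equals the kernel of $\pi_\tau$. Both essential images are the right orthogonal of this kernel. The functor $\Theta=\pi_\tau\iota$ is then an equivalence with $\Theta\pi_\sigma\simeq\pi_\tau$, and Proposition~\ref{p3} applies to it. \fin

\section{Parameter spaces}

A \emph{twisted complex} over $A$ is a right dg-module $e_1A\oplus\dots\oplus e_rA$, free as a graded module, with
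$$de_i=\sum_{h<i}e_h\delta_{hi},\qquad \delta_{hi}\in A.$$
A \emph{shape} consists of the integer $r$, the degrees of the $e_i$, and a finite subset of the basis of $A$ whose span is to contain the $\delta_{hi}$. There are countably many shapes. For a fixed shape, $d^2=0$ is a finite system of polynomial equations in the coefficients of the $\delta_{hi}$. Thus the twisted complexes of that shape over $A\otimes_kR$ are the $R$-points of an affine $k$-scheme of finite type.

A \emph{parameter space} is a product $B=B_0\times\dots\times B_n$ of such schemes. There are countably many parameter spaces. We denote by $P_b,Q_{1,b},\dots,Q_{n,b}$ the twisted complexes given by a point $b$ of $B$.

The objects isomorphic to twisted complexes form a triangulated subcategory of $[T]$, and every object is a summand of one of them. By \cite[Thm.~2.1]{Th}, such a subcategory contains every object whose class in $K_0([T])$ is zero. So for each component $\sigma$ there are a parameter space $B$ and a point $b=b_\sigma\in B(k)$ with
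$$P_{b}\simeq P\oplus P[3],\qquad Q_{j,b}\simeq Q_j\oplus Q_j[1].$$
We call $b_\sigma$ a \emph{frame} of $\sigma$, and use the same symbol for its image in $B(K)$.

\begin{df}
A set $\Sigma$ of components is \emph{bounded} if the following two conditions hold.
\begin{enumerate}
\item Its members have frames in a finite collection of parameter spaces.
\item There is an integer $\nu$ such that, for all $\sigma=(Y,\iota)\in\Sigma$ and all field-valued points $y$ of $Y$, the cohomology of $y^*\pi_\sigma(A)$ lies in degrees $[-\nu,\nu]$ and has total dimension at most $\nu$.
\end{enumerate}
\end{df}

A single component satisfies (2), because $\pi(A)$ is perfect and $Y$ is quasi-compact. Hence \emph{the components of $T$ form a countable union of bounded sets}.

Let $F\in D_K(T)$ be finite and let $B$ be a parameter space. For $b\in B_K=B\otimes_kK$, we evaluate $F$ on $P_b$ and $Q_{j,b}$ after extending scalars to the residue field of $b$. Define two disjoint subsets of $B_K$:
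\begin{itemize}
\item $\Omega(F)$ is the set of $b$ such that $H^*F(P_b)$ is a sum of two lines whose degrees differ by $3$, and $F(Q_{j,b})=0$ for some $j$;
\item $\Omega_0(F)$ is the set of $b$ such that $F(P_b)=0$.
\end{itemize}

\begin{prop}\label{p4}
The sets $\Omega(F)$ and $\Omega_0(F)$ are open. If $b_\sigma\in B(k)$ is a frame of $\sigma$, then $b_\sigma\in\Omega(F)$ if and only if $F$ is a point of $\sigma$, and $b_\sigma\in\Omega_0(F)$ if and only if $F(P^\sigma)=0$.
\end{prop}

\textit{Proof:} Tensor $F$ with one of the universal twisted complexes on $B$. The result has a finite filtration whose graded pieces are shifts of $F\otimes_K\OO(B_K)$. It is therefore a perfect complex on $B_K$, and its derived fibres are the complexes $F(P_b)$, respectively $F(Q_{j,b})$.

Near a given point, a perfect complex is represented by a complex of free modules whose ranks are the dimensions of the cohomology of its fibre. If that cohomology is zero, the complex vanishes near the point. If it consists of two lines in degrees differing by $3$, the differential of this representative is zero, so the same holds near the point. This proves openness. The remaining assertions follow from Proposition~\ref{p1}. \fin

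\section{Finiteness of bounded sets of components}

We can now prove the main result.

\begin{thm}\label{t1}
A bounded set of components of $T$ meets only finitely many equivalence classes. Consequently $T$ has only countably many components up to equivalence.
\end{thm}

\textit{Proof:} Let $\Sigma$ be bounded. We may assume that all its members have frames in a single parameter space $B$. We treat one point of $\Spec k$ at a time, and then spread out.

\begin{lem}\label{l1}
For each $s\in\Spec k$, the relation of agreeing at $s$ has finitely many classes in $\Sigma$.
\end{lem}

\textit{Proof of Lemma~\ref{l1}:} Give $\Sigma$ the topology pulled back from $B_{k(s)}$ by $\sigma\mapsto b_\sigma$. It is noetherian. For any extension $K/k(s)$ it is also the topology pulled back from $B_K$. Indeed, a function on $B_K$ can be written $\sum g_i\otimes\lambda_i$ with the $\lambda_i\in K$ linearly independent over $k(s)$, and it vanishes at a $k(s)$-point exactly when all the $g_i$ do.

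It is enough to show that two members $\sigma,\tau$ of one irreducible component $\Sigma'$ of $\Sigma$ agree at $s$. Let $F$ be a point of $\sigma$ over a field $K$ lying over $s$. The open sets $\Omega(F)$ and $\Omega_0(F)$ are disjoint, and the first meets $\Sigma'$. So the second does not, and $F(P^\tau)\neq0$. Proposition~\ref{p2}(2) gives a point $F'$ of $\tau$ over an extension $L$, and a non-zero morphism $F_L\to F'$.

Both $\Omega(F_L)$ and $\Omega(F')$ meet $\Sigma'$. By irreducibility, $F_L$ and $F'$ are points of one and the same $\rho\in\Sigma'$. Proposition~\ref{p2}(1), applied to $\rho$, shows that $F_L$ is a shift of $F'$. Hence $F$ is a point of $\tau$ by Proposition~\ref{p1}. We conclude by exchanging $\sigma$ and $\tau$. \fin

\begin{lem}\label{l2}
Let $Z\subset\Spec k$ be closed and irreducible, with generic point $\eta$. If the members of a subset $\Sigma'\subset\Sigma$ all agree at $\eta$, there is a non-empty open subset of $Z$ at every point of which they all agree.
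\end{lem}

\textit{Proof of Lemma~\ref{l2}:} Fix $\tau\in\Sigma'$. Let $\Delta$ be the set of $s\in Z$ at which some member of $\Sigma'$ disagrees with $\tau$. Suppose that $\Delta$ is dense in $Z$.

For each $s\in\Delta$ we can choose $\sigma_s\in\Sigma'$, a field $K_s$ lying over $s$, and $F_s\in D_{K_s}(T)$ such that one of the following holds:
\begin{itemize}
\item[(i)] $F_s$ is a point of $\sigma_s$ and not of $\tau$;
\item[(ii)] $F_s$ is a point of $\tau$, and $F_s(P^{\sigma_s})=0$.
\end{itemize}
Indeed, the only other kind of disagreement is a point $F$ of $\tau$ which is not a point of $\sigma_s$ and has $F(P^{\sigma_s})\neq0$. In that case there is a non-zero morphism from some $F_L$ to a point $F'$ of $\sigma_s$. If $F'$ were a point of $\tau$, it would be a shift of $F_L$, and $F$ would be a point of $\sigma_s$. So $F'$ satisfies (i). After shifting each $F_s$, boundedness allows us to assume that $H^*(F_s)$ lies in degrees $[-\nu,\nu]$ and has dimension at most $\nu$.

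Since $Z$ is irreducible and $\Delta$ is dense, there is an ultrafilter on $\Delta$ containing the trace of every non-empty open subset of $Z$. The same one of (i) and (ii) holds for almost all $s$. Let $K$ be the ultraproduct of the $K_s$. It is a $k$-field lying over $\eta$. Let $F$ be the ultraproduct, taken degree by degree, of the dg-modules $F_s$. It is a left dg-module over $A\otimes_kK$. Cohomology commutes with ultraproducts, so $F$ is finite. Finally, the points $b_{\sigma_s}\in B(K_s)$ define a point $b\in B(K)$.

A shape involves finitely many generators and finitely many basis elements of $A$. So $F(P_b)$ is the ultraproduct of the complexes $F_s(P_{b_{\sigma_s}})$. The graded dimensions of the cohomology of these complexes range over a finite set, determined by $\nu$ and the shape. Hence for almost all $s$ they equal that of $F(P_b)$. The same holds for the $Q_j$, and with the constant family $b_\tau$ in place of $b_{\sigma_s}$. Proposition~\ref{p4} now gives
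$$\text{in case (i):}\quad b\in\Omega(F),\ \ b_\tau\notin\Omega(F);
\qquad
\text{in case (ii):}\quad b\in\Omega_0(F),\ \ b_\tau\in\Omega(F).$$

We claim that $b$ lies in the closure of $\{b_\rho:\rho\in\Sigma'\}$ in $B_K$. Let $g$ be a function vanishing on this set. Write $g=\sum g_i\otimes\lambda_i$, with $g_i\in\OO(B)$ and the $\lambda_i\in K$ linearly independent over $k(\eta)$. Then $g_i(b_\rho)\in k$ belongs to the prime ideal $\eta$ for all $i$ and all $\rho\in\Sigma'$. In particular $g_i(b_{\sigma_s})$ is zero in $K_s$ for every $s\in\Delta$. So $g_i(b)=0$ and $g(b)=0$, which proves the claim.

Every open set containing $b$ thus contains some $b_\rho$ with $\rho\in\Sigma'$. In case (i), $F$ is a point of some such $\rho$ and not of $\tau$. In case (ii), $F$ is a point of $\tau$ and not of some such $\rho$. Both contradict agreement at $\eta$. \fin

To finish, we show that for every closed $Z\subset\Spec k$ the relation of agreeing at all points of $Z$ has finitely many classes in $\Sigma$. Otherwise, let $Z$ be a minimal counterexample. It is irreducible, since two finite partitions have a finite common refinement. By Lemma~\ref{l1} there are finitely many classes at its generic point. By Lemma~\ref{l2} there is a closed $Z'\subsetneq Z$ such that the members of each of these classes agree on $Z\setminus Z'$. By minimality there are finitely many classes for $Z'$, and hence finitely many for $Z$. This is a contradiction. The theorem is the case $Z=\Spec k$. \fin

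\begin{cor}\label{c1}
Let $T$ be of countable type. Up to isomorphism, only countably many $k$-schemes $Y$ of finite type admit a fully faithful exact functor $\Dp(Y)\to[T]$ with a left or a right adjoint.
\end{cor}

\textit{Proof:} The existence of an adjoint depends only on the essential image. So if the adjoint is on the left, $Y$ underlies a component of $T$ by (F5). If it is on the right, then $Y$ underlies a component of $T^{op}\simeq\Perf(A^{op})$, because duality identifies $\Perf(Y)^{op}$ with $\Perf(Y)$. Apply Theorem~\ref{t1} and Corollary~\ref{c0}. \fin

\begin{cor}\label{c2}
Let $X$ be of finite type over $k$, and let $D$ be one of $\Dp$, $D^b_{coh}$, $D_{qc}$. Up to isomorphism, only countably many $k$-schemes $Y$ of finite type satisfy $D(Y)\simeq D(X)$.
\end{cor}

\textit{Proof:} For $\Dp$, take $T=\Perf(X)$ in Corollary~\ref{c1}. In the other two cases an equivalence preserves perfect complexes. In $D_{qc}$ they are the compact objects. In $D^b_{coh}$ they are the objects $G$ such that, for every $N$, one has $\Hom(G,N[i])=0$ for $i\gg0$. To see that this condition suffices, take for $N$ the residue fields of closed points and use minimal resolutions. \fin

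\begin{cor}\label{c3}
Let $X$ be of finite type over a noetherian scheme $S$. Up to $S$-isomorphism, only countably many $S$-schemes $Y$ of finite type admit a $\Perf(S)$-linear equivalence $\Perf(Y)\simeq\Perf(X)$.
\end{cor}

\textit{Proof:} Cover $S$ by finitely many affine open subsets $S_i=\Spec k_i$. Restricted to $S_i$, an equivalence makes $Y_{S_i}$ a component of $\Perf(X_{S_i})$ over $k_i$. There are countably many possibilities for the tuple of equivalence classes of these components. If $Y$ and $Y'$ give the same tuple, the composite equivalence $\Theta:\Dp(Y)\to\Dp(Y')$ satisfies the hypothesis of Proposition~\ref{p3} over $\mathbb{Z}$. By construction, the resulting isomorphism restricts over $S_i$ to the one induced by the restriction of $\Theta$, which is $k_i$-linear. So it is an $S$-isomorphism. \fin

\section{The case of proper schemes}

In this section no adjoint is assumed to exist, so Proposition~\ref{p1} is not available. We use the objects $P$ and $Q_j$ in another way, to show that $Y$ is formally constant when its field of definition is moved. The passage from this to descent is in the spirit of Buium \cite{Bu}.

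\begin{thm}\label{t2}
Let $k_0\subset k$ be algebraically closed fields, $A_0$ any dg-algebra over $k_0$, and $Y$ a proper $k$-scheme. If there is a fully faithful exact functor $\Dp(Y)\to[\Perf(A_0\otimes_{k_0}k)]$, then $Y\simeq Y_0\otimes_{k_0}k$ for a $k_0$-scheme $Y_0$ of finite type.
\end{thm}

\textit{Proof:} For a commutative $k_0$-algebra $\Lambda$, put $T_\Lambda=\Perf(A_0\otimes_{k_0}\Lambda)$. Given a tuple $\bG=(P,Q_1,\dots,Q_n)$ of objects of $T_\Lambda$ and a non-empty $J\subset\{1,\dots,n\}$, let $R_J(\bG)$ be the endomorphism algebra of $P$ in the Verdier quotient
$$[T_\Lambda]/\langle Q_j: j\in J\rangle .$$
As $J$ varies these form a diagram of $\Lambda$-algebras, which is natural in $\Lambda$.

By (F5) there is a fully faithful morphism $\iota:\Perf(Y)\to T_k$. Choose an affine open cover $U_1,\dots,U_n$ of $Y$. The intersections $U_J=\bigcap_{j\in J}U_j$ are affine. Let $\bG$ consist of $P=\iota(\OO_Y)$ and of the images $Q_j$ of generators for the $Y\setminus U_j$. A roof from $P$ to $P$ with cone in the image of $\iota$ lies entirely in that image. So $R_J(\bG)$ can be computed in $\Dp(Y)$, and (F1) and (F2) give
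$$R_J(\bG)=\OO(U_J).$$

A perfect module is the image of a homotopy idempotent on a twisted complex, and these data involve finitely many scalars. Hence $\bG\simeq\bG_1\otimes_{k_1}k$, where $k_1\subset k$ is a finitely generated field extension of $k_0$ and $\bG_1$ is a tuple in $T_{k_1}$.

\begin{lem}\label{l3}
For every commutative $k_1$-algebra $\Lambda$, the map $R_J(\bG_1)\otimes_{k_1}\Lambda\to R_J(\bG_1\otimes_{k_1}\Lambda)$ is bijective.
\end{lem}

\textit{Proof of Lemma~\ref{l3}:} Let $P_1$ be the first object of $\bG_1$, and $Q$ the sum of those indexed by $J$. In $D(A_0\otimes k_1)$ choose a triangle $M'\to P_1\to M''$ with $M'\in\mathrm{Loc}(Q)$ and $\RHom(Q,M'')=0$. By (F4), $R_J(\bG_1)=\Hom(P_1,M'')$. For $G$ perfect and $M$ arbitrary, we have
$$\Hom(G\otimes\Lambda,M\otimes\Lambda)=\Hom(G,M)\otimes\Lambda.$$
So the triangle keeps its two properties after tensoring with $\Lambda$. The lemma follows from the same formula with $G=P_1$ and $M=M''$. \fin

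In particular $R_J(\bG_1)\otimes_{k_1}k=\OO(U_J)$. By faithfully flat descent, the algebras $R_J(\bG_1)$ are commutative and finitely generated, the maps between their spectra are open immersions, and these open subschemes intersect as the $U_J$ do. They glue to a $k_1$-scheme $Y_1$ with $Y_1\otimes_{k_1}k\simeq Y$. This scheme is proper, again by descent.

Now put $\Lambda=k_1\otimes_{k_0}k$. It is a noetherian domain, since $k_1$ is finitely generated over the algebraically closed field $k_0$. Let $\mathfrak m$ be the kernel of the multiplication $\Lambda\to k$, and put $\Lambda_r=\Lambda/\mathfrak m^{r+1}$. This is a $k_1$-algebra through the first factor, and a finite local $k$-algebra through the second.

\begin{lem}\label{l4}
There are isomorphisms $Y_1\otimes_{k_1}\Lambda_r\simeq Y\otimes_k\Lambda_r$, compatible as $r$ varies.
\end{lem}

\textit{Proof of Lemma~\ref{l4}:} For $G\in T_{\Lambda_r}$, the subcategory $\mathrm{Loc}(G)$ contains $G\Lot_{\Lambda_r}k$. Conversely, $G$ is a finite iterated extension of copies of $G\Lot_{\Lambda_r}k$. By (F4), $\langle G\rangle$ therefore depends only on the reduction of $G$ in $T_k$.

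The tuples $\bG'=\bG_1\otimes_{k_1}\Lambda_r=(P',Q'_1,\dots,Q'_n)$ and $\bG\otimes_k\Lambda_r$ both reduce to $\bG$. Hence
$$\langle P'\rangle=\langle P\otimes_k\Lambda_r\rangle,\qquad \langle Q'_j\rangle=\langle Q_j\otimes_k\Lambda_r\rangle.$$
Base change of $\iota$ gives a fully faithful morphism $\iota_r:\Perf(Y\otimes_k\Lambda_r)\to T_{\Lambda_r}$, whose image is thick. The first equality shows that $P'\simeq\iota_r(\mathcal L_r)$ for a perfect complex $\mathcal L_r$. This complex reduces to $\OO_Y$, so it is a line bundle. By the second equality and (F1), $\langle Q'_j\rangle$ is the image of the perfect complexes supported outside $U_j$. It follows that
$$R_J(\bG_1)\otimes_{k_1}\Lambda_r\simeq R_J(\bG')\simeq\End(\mathcal L_r|_{U_J})=\OO(U_J)\otimes_k\Lambda_r .$$
Isomorphisms of line bundles commute with multiplication by functions. So these identifications do not depend on the choice of $\mathcal L_r$ or of the isomorphism $P'\simeq\iota_r(\mathcal L_r)$. They are therefore compatible as $J$ and $r$ vary, and they glue. \fin

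Let $\widehat\Lambda=\varprojlim\Lambda_r$. Both schemes are proper, so by \cite[Thm.~5.4.1]{EGA} the formal isomorphism of Lemma~\ref{l4} comes from an isomorphism
$$Y_1\otimes_{k_1}\widehat\Lambda\simeq Y\otimes_k\widehat\Lambda .$$
Choose a finitely generated $k_0$-algebra $R\subset k_1$ and an $R$-scheme $\mathcal Y$ of finite type with $\mathcal Y\otimes_Rk_1=Y_1$. By Krull's intersection theorem, $R\otimes_{k_0}k$ is a subring of $\widehat\Lambda$. The isomorphism above is defined over a finitely generated $R\otimes_{k_0}k$-subalgebra $R'\subset\widehat\Lambda$.

The morphism $\Spec R'\to\Spec(R\otimes_{k_0}k)$ is dominant, so its image contains a non-empty open set. The points coming from $k_0$-points of $\Spec R$ are dense in the target. One of them, say $v$, therefore lifts to a $k$-point of $\Spec R'$. Specialising there gives $\mathcal Y_v\otimes_{k_0}k\simeq Y$. \fin

\begin{cor}\label{c4}
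Let $T$ be of countable type over an algebraically closed field $k$. Up to isomorphism, only countably many proper $k$-schemes $Y$ admit a fully faithful exact functor $\Dp(Y)\to[T]$.
\end{cor}

\textit{Proof:} Write $T=\Perf(A)$, where $A$ has a countable basis. Its structure constants lie in a countable algebraically closed subfield $k_0$, and there are only countably many $k_0$-schemes of finite type. \fin

\section{An uncountable family of embeddings}

The example rests on a continuous family of exceptional objects on the universal vector extension of an elliptic curve. Under the Fourier transform of Laumon and Rothstein \cite{La,Rot} these correspond to the $\mathcal D$-modules supported at points. We turn them into bundles of rank two, and glue them to a fixed object by means of a blow-up, in the manner of Orlov \cite{O1,O2}.

\begin{thm}\label{t3}
There are a smooth quasi-projective complex fourfold $X$ and uncountably many pairwise non-isomorphic smooth quasi-projective threefolds $Y$ which admit a fully faithful exact functor $D^b_{coh}(Y)\to D^b_{coh}(X)$.
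\end{thm}

\textit{Proof:} Let $E$ be a complex elliptic curve and $p:E^\natural\to E$ its universal vector extension. It is a commutative extension of $E$ by $\mathbb G_a$, whose class $e\in H^1(E,\OO_E)$ as a torsor is non-zero. The sheaf $p_*\OO$ is filtered by the degree along the fibres, and the graded pieces $\mathrm{gr}_n$, $n\geq0$, are copies of $\OO_E$. The boundary map $H^0(\mathrm{gr}_n)\to H^1(\mathrm{gr}_{n-1})$ is multiplication by $\pm ne$, so it is bijective for $n\geq1$. A non-trivial $L\in\Pic^0(E)$ has no cohomology. We obtain the well-known formulas
\begin{equation}\label{e1}
R\Gamma(E^\natural,\OO)=\CC,\qquad R\Gamma(E^\natural,p^*L)=0\quad\text{for }L\in\Pic^0(E)\setminus\{\OO\}.
\end{equation}

The involution $-1$ of $E^\natural$ has four fixed points, and acts by $-1$ on their tangent spaces. Let $\widetilde E$ be the blow-up at these points, with exceptional divisor $R$. The quotient $Z=\widetilde E/\pm1$ is a smooth quasi-projective surface, and $q:\widetilde E\to Z$ is a flat double cover ramified along $R$. For $L\in\Pic^0(E)$ with $L^2\not\simeq\OO$, let $\widetilde L$ be its pull-back to $\widetilde E$, and let $V_L=q_*\widetilde L$. This is a vector bundle of rank two.

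\begin{lem}\label{l5}
We have $\RHom_Z(V_L,V_L)=\CC$.
\end{lem}

\textit{Proof of Lemma~\ref{l5}:} The involution carries $\widetilde L$ to $\widetilde L^{-1}$, so there is an exact sequence
$$0\longrightarrow\widetilde L^{-1}(-R)\longrightarrow q^*V_L\longrightarrow\widetilde L\longrightarrow0 .$$
Thus $\RHom(V_L,V_L)=\RHom(q^*V_L,\widetilde L)$ is an extension of $R\Gamma(\widetilde E,\widetilde L^2(R))$ by $R\Gamma(\widetilde E,\OO)$. Both $\OO$ and $\OO(R)$ have derived direct image $\OO$ on $E^\natural$, so (\ref{e1}) concludes the proof. \fin

Let $S=\widetilde E\setminus R$, which is $E^\natural$ with four points removed, and let $g:S\to Z$ be the restriction of $q$. As $g$ is an \'etale double cover of its image,
$$N_L:=g^*V_L\simeq (p^*L\oplus p^*L^{-1})|_S .$$
Let $X$ be the blow-up of $S\times Z$ along the graph of $g$, and let $Y_L=\operatorname{Proj}_S\operatorname{Sym}N_L$. These varieties are smooth and quasi-projective, of dimensions four and three, and $X$ does not depend on $L$.

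\begin{lem}\label{l6}
There is a fully faithful exact functor $\Dp(Y_L)\to\Dp(X)$.
\end{lem}

\textit{Proof of Lemma~\ref{l6}:} Let $f:X\to S$ be the projection, and write $\mathcal H(-,-)=f_*R\mathcal{H}om(-,-)$. The exceptional divisor $D$ is a $\mathbb P^1$-bundle over $S$, and $\OO_D(D)$ has degree $-1$ on its fibres. Let $V$ be the pull-back of $V_L$ to $X$, and $W=\OO_D(D)[-1]$. The restriction $V|_D$ is the pull-back of $N_L$, and the derived dual of $W$ is $\OO_D$. Hence
$$\mathcal H(V,W)=0,\qquad \mathcal H(W,V)=N_L .$$
The cohomology sheaves of $R\mathcal{H}om(W,W)$ are $\OO_D$ and $\OO_D(D)$, so $\mathcal H(W,W)=\OO_S$. Lemma~\ref{l5} and flat base change give $\mathcal H(V,V)=\OO_S$. For $M=V\oplus W$, the algebra $\mathcal H(M,M)$ is thus concentrated in degree zero and equal to
$$\mathcal A=\begin{pmatrix}\OO_S&N_L\\0&\OO_S\end{pmatrix}.$$

We therefore have a functor $-\Lot_{\mathcal A}M:D_{qc}(S,\mathcal A)\to D_{qc}(X)$. It sends the compact generators $H\otimes\mathcal A$, for $H\in\Dp(S)$, to the perfect complexes $f^*H\otimes M$. It is fully faithful on these generators by the projection formula. So it embeds the compact objects of $D_{qc}(S,\mathcal A)$ in $\Dp(X)$.

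The same construction applies to $\OO(1)\oplus\OO$ on $Y_L$, with the same algebra $\mathcal A$. There it gives an equivalence with $\Dp(Y_L)$, because the twists of $\OO$ and $\OO(1)$ by perfect complexes on $S$ generate \cite{O1}. \fin

\begin{lem}\label{l7}
For a given $L'$, only finitely many $L$ satisfy $Y_L\simeq Y_{L'}$.
\end{lem}

\textit{Proof of Lemma~\ref{l7}:} Every morphism $\mathbb P^1\to E^\natural$ is constant. An isomorphism $Y_L\simeq Y_{L'}$ therefore preserves the rulings and covers an automorphism $\varphi$ of $S$. The fibres of $S\to E$ are rational curves, so $\varphi$ covers an automorphism $\psi$ of the curve $E$.

The bundles $N_L$ and $\varphi^*N_{L'}$ differ by a line bundle, so they have isomorphic endomorphism bundles. That is, on $S$,
$$\OO^{\oplus2}\oplus p^*L^2\oplus p^*L^{-2}\;\simeq\;\OO^{\oplus2}\oplus p^*\psi^*L'^{2}\oplus p^*\psi^*L'^{-2}.$$
After tensoring with $p^*L^{-2}$, the left side has a non-zero section. Sections extend across the four missing points, so (\ref{e1}) and $L^2\not\simeq\OO$ force $L^2\simeq\psi^*L'^{\pm2}$. The automorphisms of the curve $E$ act on $\Pic^0(E)$ through a finite group, which leaves finitely many possibilities for $L$. \fin

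Since $\Pic^0(E)$ is uncountable, the theorem follows from Lemmas~\ref{l6} and~\ref{l7}. \fin

\section{Further remarks}

We conclude by examining the remaining hypotheses.

\begin{enumerate}
\item By \cite{Le}, countable cannot be replaced by finite in Theorems~\ref{A} and~\ref{B}. Theorem~\ref{t1} locates the failure: the partners of $X$ are finite in number if and only if they can all be realised by one bounded set of components of $\Perf(X)$.

\item The base ring cannot be arbitrary. Let $k=\CC^{\mathbb N}$, and let $X_0,X_1$ be non-isomorphic derived equivalent smooth projective complex varieties. As $e$ runs through the uncountably many idempotents of $k$, the schemes
$$(X_0\otimes_\CC ek)\ \sqcup\ (X_1\otimes_\CC(1-e)k)$$
are derived equivalent and pairwise non-isomorphic over $k$. Nor can $T$ be arbitrary in Theorem~\ref{B}(1). If $A$ is the product of the coordinate rings of uncountably many non-isomorphic complex affine curves, then the perfect complexes on each curve form a direct factor of $\Perf(A)$.

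\item Theorem~\ref{B}(2) fails over some fields which are not algebraically closed. Let $k=\CC(s,t)$ and $R=k[x^{\pm1}]$. Let $\mathcal Q$ be the quaternion algebra over $R$ with $i^2=x$, $j^2=t$ and $ij=-ji$, and put
$$\Lambda=\begin{pmatrix}\mathcal Q&\mathcal Q\\0&R\end{pmatrix}.$$
The $k$-derivation given by $\partial x=1$, $\partial i=i/(2x)$ and $\partial j=0$ defines an Ore extension $A=\Lambda[\partial]$ of countable dimension. For $c\in k^*$, put $\Lambda_c=\Lambda/(x-c)$. The module
$$M_c=A/(x-c)A=\bigoplus_{n\geq0}\Lambda_c\partial^n$$
is perfect. Right multiplication by $x-c$ sends $\lambda\partial^n$ to $n\lambda\partial^{n-1}$, as in Kashiwara's lemma. Hence $\RHom_A(M_c,M_c)=\Lambda_c$, and $\Perf(\Lambda_c)$ embeds in $\Perf(A)$.

Now $\Lambda_c$ is the endomorphism algebra of the tilting bundle $\mathcal V\oplus\OO$ on the conic with Brauer class $(c,t)$, where $\mathcal V$ is the form of $\OO(1)^{\oplus2}$. The classes $(s-a,t)$, for $a\in\CC$, are distinguished by their residues along the divisors $s=a$. So the derived categories of uncountably many conics embed in $[\Perf(A)]$.

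\item The proofs in \S2 and \S6 use a Zariski cover of $Y$ by affine schemes. They do not apply as they stand to algebraic spaces or to Deligne--Mumford stacks, and we leave those cases open.
\end{enumerate}

\end{document}
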